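# Dirac operators on shrinking planar networks and their vertex couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the squeezing limit of the planar Dirac operator with infinite mass or armchair boundary conditions on a branched network of thin ribbons, and we determine which vertex couplings arise for metallic ribbons. The operators converge in generalised norm resolvent sense to a first order operator on the metric graph; for gapped ribbons a Laplacian appears at the band edge. Without external fields, and without valley winding around holes, the attainable couplings are exactly the points of the totally positive Grassmannian in the armchair case, and of the positive orthogonal Grassmannian in the infinite mass case. For junctions without holes they are given explicitly by a conformal map. With electromagnetic potentials, a single junction attains every self-adjoint coupling exactly. Hence every self-adjoint Dirac operator with local vertex conditions on a finite plane graph is a squeezing limit.

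## 1 Introduction

A quantum graph is meant to describe a particle confined to a thin branched structure. To justify the model one has to answer two questions. What is the limit of the Hamiltonian as the width tends to zero? And which of the many self-adjoint vertex couplings are obtained in this way? For Schrödinger operators much is known. Neumann networks give the Kirchhoff coupling [KZ, RS, P12]. For other boundary conditions the coupling is read off from a scattering problem on the junction [MV, G]. All couplings can be approximated if one allows potentials and additional short edges [CET, EP13].

Dirac operators on graphs [BT, BH] are the natural models for networks of graphene ribbons. For the physical boundary conditions, however, the spectral and thin-width results known to us concern unbranched ribbons [FS, BBKO, EH]. Exner and Post [EP25] draw attention to this gap. They treat branching for a different operator, built from the exterior derivative and its adjoint on functions and closed $1$-forms. Its limit has the Kirchhoff coupling, independently of the shape of the junction.

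This article addresses both questions for the Dirac operator itself. Let $X\subset\mathbb C$ be a smooth domain. Let $\tau$ be the unit tangent of $\partial X$, viewed as a complex number and oriented so that $X$ lies on its left. For a smooth function $\kappa$ on $\partial X$ with $|\kappa|=1$, put $\beta=\kappa\tau$ and
$$
d_\kappa(u,w)=-2i(\partial_zw,\partial_{\bar z}u),\qquad
\operatorname{dom}d_\kappa=\{(u,w)\in H^1(X,\mathbb C^2): w=\beta u\text{ on }\partial X\}.
$$
We consider the two operators
$$
D=d_\kappa\ \text{ with }\kappa=\pm1\quad\text{(infinite mass)},\qquad
D=\begin{pmatrix}0&d_{\bar\kappa}\\ d_\kappa&0\end{pmatrix}\quad\text{(armchair)}.
$$
In the first model [BM], $\kappa$ is the sign of the confining mass on each boundary component. The second is the two-valley operator of graphene, and $\arg\kappa$ is the valley-mixing angle of the boundary [AB].

A network $X_\varepsilon$ is built on a plane graph $X_0$. Each edge is replaced by a ribbon of width $\varepsilon$, and each vertex by an $\varepsilon$-scaled copy of a fixed *junction*, which may have holes and carry a potential (Definitions 2.1 and 2.2). We write $D_\varepsilon$ for the resulting operator. A ribbon is *metallic* if $\beta$ has the same value on its two sides, and *gapped* otherwise.

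**Theorem A (convergence at the Dirac point).** *For every uniform network, in either model, $D_\varepsilon$ converges to $D_0\oplus0$ in generalised norm resolvent sense with rate $O(\varepsilon^{1/2})$. Here $D_0$ is the first order operator (2.8) on the metallic edges. Its coupling at a vertex consists of the limits at infinity of the bounded zero-energy solutions on the junction. The second summand acts on the square-integrable solutions, if there are any.*

**Theorem B (convergence at the band edge).** *Suppose that all ribbons of a uniform network are gapped, and let $\mu/\varepsilon$ be their smallest positive transverse eigenvalue. Then $2\mu\varepsilon^{-1}(D_\varepsilon-\mu\varepsilon^{-1})$ converges to $\Delta_0\oplus0$ in the same sense and with the same rate. Here $\Delta_0$ is the graph Laplacian (2.9), whose coupling is given by the bounded solutions at energy $\mu$ on the junctions. The second summand acts on the square-integrable ones.*

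Theorem B covers the usual infinite mass condition $\kappa\equiv1$, for which $\mu=\pi/2$.

Our main results concern the second question. Call a junction *plain* if its $N$ ends are metallic, it carries no potential, and $\kappa$ has winding number zero around each hole. The last condition is automatic in the infinite mass model. The coupling of a plain junction is described by a *vertex space* $\mathcal G\subset\mathbb C^N$, and the winding of $\beta$ along the outer boundary defines an *index* $k$ (Subsection 2.4). A subspace of $\mathbb C^N$ is *totally positive* if it has a real basis matrix whose maximal minors are all positive.

**Theorem C (the couplings produced without fields).** *Prescribe $N$ metallic ends. Let $0<k<N$; in the infinite mass model necessarily $N=2n$ and $k=n$.*

*(a) In the armchair model, the vertex spaces of the plain junctions of index $k$ with these ends are exactly the $k$-dimensional totally positive subspaces of $\mathbb C^N$.*

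*(b) In the infinite mass model, they are exactly the $n$-dimensional totally positive subspaces of $\mathbb C^{2n}$ on which $\sum_j(-1)^j|a_j|^2$ vanishes.*

*(c) None of these junctions has a square-integrable zero mode. Suppose that there are no holes, and map the junction conformally onto the upper half-plane so that its ends go to $x_1<\dots<x_N$. Then*
$$
\mathcal G=\{(c_jp(x_j))_{j=1}^N : p\text{ a polynomial of degree}<k\}\tag{1.1}
$$
*with explicit weights $c_j>0$. In the infinite mass model, $c_j=\prod_{i\ne j}|x_j-x_i|^{-1/2}$.*

**Theorem D (a universal junction).** *Prescribe metallic ends, in either model. There is one junction domain with one boundary function $\kappa$, having these ends, with the following property. Every self-adjoint vertex coupling is exactly its coupling for some smooth compactly supported electromagnetic potential, and for this potential there is no square-integrable zero mode. In the infinite mass model the electric potential and the magnetic field can be taken to vanish in the domain, so Aharonov–Bohm potentials suffice.*

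**Corollary E (all Dirac operators on plane graphs are squeezing limits).** *Let $X_0$ be a finite plane graph with straight edges, and let $m\in\mathbb R$. Every self-adjoint realisation of $\left(\begin{smallmatrix}m&-\partial_x\\ \partial_x&-m\end{smallmatrix}\right)$ with local vertex conditions is the generalised norm resolvent limit, with rate $O(\varepsilon^{1/2})$, of armchair operators $D_\varepsilon+m\operatorname{diag}(1,1,-1,-1)$ with scaled electromagnetic potentials in the junctions.*

Two examples illustrate Theorem C. An armchair junction without holes and with $\beta\equiv1$ gives the Kirchhoff operator of [EP25]. At an infinite mass junction with four ends and no holes, the transmission probability between the ends $1$ and $2$ is the cross-ratio
$$
\frac{(x_3-x_2)(x_4-x_1)}{(x_3-x_1)(x_4-x_2)}.\tag{1.2}
$$
A square lattice of ribbons with checkerboard signs therefore converges to a network of Chalker–Coddington type [CC]. For junctions with fourfold rotational symmetry, (1.2) takes the critical value $1/2$.

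The principle behind Theorems A and B is not new. It is due to Molchanov and Vainberg [MV] and Grieser [G] for Laplacians, and it is familiar for Dirac operators on closed manifolds with a long neck [CLM]. We prove the operator norm estimates needed for the present boundary problems.

The necessity part of Theorem C combines the classical zero count for Riemann–Hilbert problems [V] with the sign-change argument of Gantmacher and Krein [GK]. Conformal maps were used for two-terminal conductances of graphene in [KG, RRW]. The infinite mass boundary problem also governs the fermionic observables of the critical Ising model [CHI]. The set in Theorem C(b) is the positive orthogonal Grassmannian, which Galashin and Pylyavskyy related to the boundary correlations of planar Ising models [GP]. Real curves degenerating along planar networks were linked to total positivity, for KP solitons, by Abenda and Grinevich [AG].

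For the sufficiency part and for Theorem D we use a thin network as a new junction, and we remove the approximation error by a degree argument. The use of couplers and phase shifters is inspired by linear optics [RZBB]. We do not treat corners or zigzag boundaries, and we do not classify the couplings in Theorem B.

### Structure of the article

Section 2 introduces the operators, the coupling of a junction and the limit operators. Section 3 proves the results stated above. Appendix A recalls the notion of convergence, and Appendix B contains a factorisation of totally positive matrices.

## 2 Dirac operators on ribbons, junctions and networks

### 2.1 The spaces and operators

In both models $D=-i(\gamma_1\partial_1+\gamma_2\partial_2)$, where $\gamma_j$ is the Pauli matrix $\sigma_j$ or $\left(\begin{smallmatrix}0&\sigma_j\\ \sigma_j&0\end{smallmatrix}\right)$, respectively. A potential is *electromagnetic* if it has the form $V+A_1\gamma_1+A_2\gamma_2$ with real functions $V,A_1,A_2$.

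**2.1. Definition (junction).** A *junction* is a connected open set $Z\subset\mathbb C$ with smooth boundary, together with a boundary function $\kappa$ and a Hermitian matrix potential $W$, smooth up to the boundary. We require that $Z$ be the disjoint union of a bounded *core* $K$ and $N\ge1$ *ends*
$$
S_j=\{e^{i\theta_j}(R+s+iy): s\ge0,\ |y|<\tfrac12\},\qquad \theta_1<\dots<\theta_N<\theta_{N+1}:=\theta_1+2\pi .
$$
Both sides of each end lie in $\partial Z$, the function $\kappa$ is constant on each side, and $W=0$ on the ends. We put $D_Z=D+W$, and write $K_r$ for the core together with the parts $s<r$ of the ends.

The boundary of $Z$ consists of finitely many closed curves, which surround the *holes*, and of $N$ unbounded arcs. The $j$-th arc runs from end $j$ to end $j+1$, and along it
$$
\arg\tau\ \text{ goes continuously from }\theta_j+\pi\text{ to }\theta_{j+1}.\tag{2.1}
$$
Around a hole, $\tau$ has winding number $-1$. To *prescribe the ends* means to fix the directions $\theta_j$ and the values of $\kappa$ on the sides, as they occur in some junction.

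**2.2. Definition (uniform network).** Let $X_0$ be a locally finite plane graph whose edges are segments or half-lines. For each vertex $v$ let $Z_v$ be a junction whose ends have the directions of the edges at $v$. Assume that the two junctions of an edge prescribe the same values of $\kappa$ on its sides. Let $Y_\varepsilon$ be the domain obtained by joining the cores $v/\varepsilon+K_v$ by ribbons of width one along the edges of $X_0/\varepsilon$, and put $X_\varepsilon=\varepsilon Y_\varepsilon$.

The network is *uniform* if only finitely many different junctions occur, and if the edge lengths and the distances between disjoint edges are at least some $\ell_0>0$.

Finite networks are uniform. We take $\varepsilon$ small and the same $R$ for all junctions. On $X_\varepsilon$ we define
$$
D_\varepsilon=D+\sum_v\varepsilon^{-1}W_v\big((\,\cdot-v)/\varepsilon\big).
$$
By unitary scaling we identify $D_\varepsilon$ with $\varepsilon^{-1}D_{Y_\varepsilon}$, where $D_{Y_\varepsilon}$ carries the unscaled potentials. A spinor is *admissible* if it is locally in $H^1$ up to the boundary and satisfies the boundary condition.

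**2.3. Lemma.** *On a junction or a uniform network we have $d_\kappa^*=d_{\bar\kappa}$. Thus $D$ is self-adjoint, and $\|\psi\|_{H^1}\le C(\|D\psi\|+\|\psi\|)$ on its domain. Admissible solutions of $(D+W-E)\psi=0$ are smooth up to the boundary.*

*Proof.* The boundary term in Green's formula for $(u,w)$ and $(u_1,w_1)$ is $\int_{\partial X}(\bar\tau w\bar u_1-\tau u\bar w_1)$. So the condition adjoint to $w=\kappa\tau u$ is $w_1=\bar\kappa\tau u_1$.

The symbol of the tangential boundary operator is a multiple of $\sigma_3$, which interchanges the line $w=\beta u$ with its orthogonal complement. A local boundary condition with this property is elliptic: on a compact domain, weak solutions with $L^2$ data lie in $H^1$ with the stated estimate, and higher regularity holds [BB, Sec. 7]; see also [BFSV]. A uniform partition of unity transfers these statements to our domains. ∎

### 2.2 Ribbons

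On a ribbon of width one and direction $\theta$ we have
$$
D=-i\gamma\partial_s+B,\qquad \gamma=\gamma_1\cos\theta+\gamma_2\sin\theta,\qquad B=-i(\gamma_2\cos\theta-\gamma_1\sin\theta)\partial_y .\tag{2.2}
$$
The transverse operator $B$ is self-adjoint with compact resolvent. Since $\tau=\pm e^{i\theta}$ on the sides, the map $(u,w)\mapsto(e^{-i\theta}w,e^{i\theta}u)$ interchanges the boundary conditions for $\kappa$ and $\bar\kappa$. Hence, in both models, $\gamma$ preserves $\operatorname{dom}B$ and anticommutes with $B$.

The kernel of $B$ consists of the constant spinors satisfying the conditions on both sides. It is trivial for a gapped ribbon. For a metallic ribbon its dimension is one in the infinite mass model and two in the armchair model.

Fix an energy $E\ge0$. Let $P$ be the spectral projection of $B$ onto $[-E,E]$, and let $P^\perp=1-P$. Both projections commute with $\gamma$, and we apply them on each cross section.

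**2.4. Lemma.** *Let $\psi$ be admissible on a ribbon, and let $h=(D-E)\psi$. Then*
$$
(P\psi)'=MP\psi+i\gamma Ph,\qquad M=-i\gamma(B-E)|_{\operatorname{ran}P},\tag{2.3}
$$
*and $M$ has purely imaginary spectrum. Moreover, there is $c>0$, depending only on $B$ and $E$, such that*
$$
c\|\rho P^\perp\psi\|\le\|\rho P^\perp h\|+\|\rho'P^\perp\psi\|\tag{2.4}
$$
*whenever $P^\perp\psi\in L^2$ and $\rho(s)$ is a bounded Lipschitz function vanishing at the finite extremities of the ribbon.*

*Proof.* Equation (2.3) follows from (2.2), and $M^2=B^2-E^2\le0$ on $\operatorname{ran}P$.

Let $\mu_+$ be the smallest eigenvalue of $|B|$ above $E$. For compactly supported $\rho$ and $\phi=\rho P^\perp\psi$, Fourier transformation in $s$ and anticommutation give
$$
\|D\phi\|^2=\|\phi'\|^2+\|B\phi\|^2\ge\mu_+^2\|\phi\|^2 .
$$
This proves (2.4) with $c=\mu_+-E$. The general case follows by cutting off at infinity. ∎

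### 2.3 The coupling of a junction and the limit operators

For a junction, let $\mathcal A$ be the direct sum of the spaces $\operatorname{ran}P$ of its ends, all oriented outwards. It carries the Hermitian *current form* $\langle\gamma\,\cdot,\cdot\rangle$. A subspace is *Lagrangian* if it equals its own orthogonal space for this form. For admissible $\psi$ put $\alpha(\psi)=P\psi|_{s=0}\in\mathcal A$.

Let $\mathscr W$ be the space of admissible spinors for which
$$
\|\psi\|_{\mathscr W}^2=\|\psi\|_K^2+|\alpha(\psi)|^2+\|P^\perp\psi\|^2_{Z\setminus K}+\|(D_Z-E)\psi\|_Z^2
$$
is finite. The kernel $\mathcal N$ of $D_Z-E$ in $\mathscr W$ is the space of *tempered solutions*. We call $\mathcal L=\alpha(\mathcal N)$ the *coupling* of $Z$ at energy $E$. The square-integrable solutions form the space $\mathcal B$ of *bound states*.

**2.5. Proposition.** *The space $\mathcal N$ is finite-dimensional, and*
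$$
\operatorname{dist}_{\mathscr W}(\psi,\mathcal N)\le C\|(D_Z-E)\psi\|\qquad(\psi\in\mathscr W).\tag{2.5}
$$
*The coupling $\mathcal L$ is Lagrangian. The bound states are the elements of $\mathcal N$ with $\alpha=0$, and they decay exponentially.*

*Proof.* By (2.3), the norm of $\mathscr W$ dominates that of $L^2(K_r)$ for every $r$. By Lemma 2.3 it also dominates that of $H^1(K_r)$. So $\mathscr W$ is complete, and restriction to $L^2(K_1)$ is compact. Using (2.4) with $\rho=\min\{s,1\}$, and (2.3) on $[0,1]$, we get
$$
\|\psi\|_{\mathscr W}\le C\big(\|(D_Z-E)\psi\|+\|\psi\|_{K_1}\big).\tag{2.6}
$$
An estimate with compact remainder implies that the kernel is finite-dimensional and the range is closed. This gives (2.5).

For $\phi\in\mathcal N$ we have $P\phi=e^{sM}\alpha(\phi)$, which is square-integrable only if it vanishes. This identifies $\mathcal B$. For $\xi\in\mathcal B$, apply (2.4) with $\rho$ rising linearly from $0$ to $1$ on $[r,r+2/c]$. We obtain $\|\xi\|_{s>r+2/c}\le\frac12\|\xi\|_{s>r}$, which is exponential decay.

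Green's formula reads
$$
\langle(D_Z-E)\psi,\phi\rangle_{K_s}-\langle\psi,(D_Z-E)\phi\rangle_{K_s}=-i\langle\gamma\psi(s),\phi(s)\rangle .\tag{2.7}
$$
For $\psi,\phi\in\mathcal N$ the left side vanishes. On the right, the contribution of $P$ is constant in $s$, because $\gamma M$ is skew-adjoint. The contribution of $P^\perp$ is integrable in $s$. Hence both vanish, and $\mathcal L$ is isotropic.

Conversely, let $a\in\mathcal A$ be orthogonal to $\mathcal L$ for the current form. Put $\phi_1=\min\{s,1\}e^{sM}a$ on the ends and $\phi_1=0$ on $K$. Then $h=(D_Z-E)\phi_1$ has compact support, and by (2.7) it is orthogonal to $\mathcal N$. By (2.5),
$$
|\langle\psi,h\rangle|\le C\|(D_Z-E)\psi\|\qquad(\psi\in\operatorname{dom}D_Z).
$$
Self-adjointness yields $\phi_2\in\operatorname{dom}D_Z$ with $(D_Z-E)\phi_2=h$. For $s\ge1$, the function $P\phi_2$ is a square-integrable solution of the homogeneous equation (2.3), so it vanishes there. Thus $\phi_1-\phi_2\in\mathcal N$ and $\alpha(\phi_1-\phi_2)=a$. ∎

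We can now define the limit operators. Let $I_e$ be the parameter interval of the edge $e$, and put
$$
\mathscr H_0=\bigoplus_eL^2\big(I_e,\ker(B_e-E)\big).
$$
For $F\in\mathscr H_0$ with edgewise $H^1$ components, $F(v)$ denotes the collection of its boundary values at $v$.

For $E=0$ we set
$$
(D_0F)_e=-i\gamma_eF_e',\qquad F\in\textstyle\bigoplus_eH^1,\qquad F(v)\in\mathcal L_v .\tag{2.8}
$$
The Lagrangian subspaces are precisely the self-adjoint vertex couplings for this differential expression.

For $E=\mu$ as in Theorem B, let $\mathcal G_v^\mu=\mathcal L_v\cap\ker(B-\mu)$, and set
$$
\Delta_0F=-F'',\qquad F\in\textstyle\bigoplus_eH^2,\qquad F(v)\in\mathcal G_v^\mu,\qquad F'(v)\perp\mathcal G_v^\mu .\tag{2.9}
$$
Here derivatives are taken away from the vertex. Both operators are self-adjoint. The zero summands in Theorems A and B act on $\bigoplus_v\mathcal B_v$.

### 2.4 Plain junctions, vertex spaces and transfer matrices

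Let $Z$ be plain and $E=0$. Add to $\bar Z$ one point $\infty_j$ for each end, with local coordinate $e^{-\pi(s+iy)}$. This gives a compact bordered Riemann surface $\hat Z$. The unbounded arcs and the points $\infty_j$ form one boundary circle $\Gamma$. Since the ends are metallic, $\beta$ is smooth on $\Gamma$. The *index* is
$$
k=1-\operatorname{wind}_\Gamma\beta .
$$
By (2.1), $\operatorname{wind}_\Gamma\tau^2=2-N$. Since $\bar\kappa\tau=\tau^2\bar\beta$, the boundary function $\bar\kappa$ has index $N-k$. In the infinite mass model it follows that $N=2k$.

Cut $\Gamma$ at a point of the last arc and choose a continuous root $\beta^{1/2}$. Let $\chi_j$ be the value of $2^{-1/2}(\beta^{-1/2},\beta^{1/2})$ at $\infty_j$. By Lemma 2.3, a tempered solution $(u,w)$ for $d_\kappa$ converges uniformly along $S_j$ to $a_j\chi_j$, where
$$
a_j=\sqrt2\,(\beta^{1/2}u)(\infty_j).
$$
The *vertex space* $\mathcal G$ is the set of all these vectors $a\in\mathbb C^N$.

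In the infinite mass model $\mathcal L=\mathcal G$. The signs of $\kappa$ alternate from arc to arc, so the current form is $\pm\sum_j(-1)^j|a_j|^2$.

In the armchair model we use coordinates $(f_j,g_j)$ with respect to the basis $(\chi_j,0)$, $-i\gamma(\chi_j,0)$. Then $-i\gamma\partial_s=\left(\begin{smallmatrix}0&-\partial_s\\ \partial_s&0\end{smallmatrix}\right)$. The zero-energy equation splits into the equations for $d_\kappa$ and $d_{\bar\kappa}$. As $\mathcal L$ is Lagrangian,
$$
\mathcal L=\{(f,g):f\in\mathcal G,\ g\in\mathcal G^\perp\}.\tag{2.10}
$$
These are vertex conditions of the kind studied in [P09].

For $0<k<N$, call the ends $1,\dots,N-k$ *right* ends and the others *left* ends. Put
$$
b_j=(-1)^{k-j}a_{N+1-j}\qquad(1\le j\le k).\tag{2.11}
$$
We say that $\mathcal G$ has the *transfer matrix* $T$ if it is given by $(a_1,\dots,a_{N-k})^t=Tb$. Consider the basis matrix of $\mathcal G$ in which $b$ runs through the standard basis. Expanding along its last rows shows that its maximal minors are $1$ and the minors of $T$. Hence $\mathcal G$ is totally positive if and only if it has a totally positive transfer matrix, that is, one whose minors are all positive.

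## 3 Proof of the main results

### 3.1 Identification operators and proof of Theorems A and B

We work on $Y_\varepsilon$, and constants are independent of $\varepsilon$. Norms of families indexed by vertices are $\ell^2$-norms. On a ribbon, let $s$ be the longitudinal distance to the nearer core. Choose $0\le\rho_\varepsilon\le1$ equal to $1$ on the cores and for $s\le\ell_0/(8\varepsilon)$, equal to $0$ for $s\ge\ell_0/(4\varepsilon)$, and with $|\rho_\varepsilon'|\le C\varepsilon$. We set $P\psi=0$ on the cores.

**3.1. Lemma.** *Let $\psi\in\operatorname{dom}D_{Y_\varepsilon}$ and $h=(D_{Y_\varepsilon}-E)\psi$. Let $\alpha=(\alpha_v)_v$ be the values of $P\psi$ at $s=0$. Then*
$$
\operatorname{dist}\big(\alpha,\textstyle\bigoplus_v\mathcal L_v\big)\le C(\|h\|+\varepsilon^2\|\psi\|),\tag{3.1}
$$
*and there is $\xi\in\bigoplus_v\mathcal B_v$ with*
$$
\|\psi-P\psi-\rho_\varepsilon\xi\|\le C(|\alpha|+\|h\|+\varepsilon\|\psi\|).\tag{3.2}
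$$

*Proof.* Inequality (2.4) with $\rho=\min\{1,8\varepsilon s/\ell_0\}$ gives
$$
\|P^\perp\psi\|_{s\ge\ell_0/(8\varepsilon)}\le C(\|h\|+\varepsilon\|\psi\|).\tag{3.3}
$$
Define $\psi_v\in\mathscr W_v$ to be $\psi$ on the core and $e^{sM}\alpha_v+\rho_\varepsilon P^\perp\psi$ on the ends of $Z_v$. On the ends,
$$
(D-E)\psi_v=\rho_\varepsilon P^\perp h-i\gamma\rho_\varepsilon'P^\perp\psi .
$$
By (3.3) and (2.5) there are $\phi_v\in\mathcal N_v$ with
$$
\Big(\sum_v\|\psi_v-\phi_v\|_{\mathscr W_v}^2\Big)^{1/2}\le C(\|h\|+\varepsilon^2\|\psi\|).
$$
This proves (3.1).

The kernel of $\alpha$ on the finite-dimensional space $\mathcal N_v$ is $\mathcal B_v$. So there is $\xi_v\in\mathcal B_v$ with $\|\phi_v-\xi_v\|_{\mathscr W_v}\le C|\alpha(\phi_v)|$. This gives (3.2) on the cores. On the ribbons, use (3.3) and
$$
P^\perp\psi-\rho_\varepsilon\xi=\rho_\varepsilon(\rho_\varepsilon P^\perp\psi-\xi)+(1-\rho_\varepsilon^2)P^\perp\psi .\qquad∎
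$$

For $F\in\mathscr H_0$, let $JF$ be zero on the cores and equal to $\varepsilon^{1/2}F_e(x)$ on the cross section of the ribbon over $x/\varepsilon$. For $\xi\in\bigoplus_v\mathcal B_v$ put $J(F,\xi)=JF+\rho_\varepsilon\xi$. The two terms are orthogonal, so $\|J\|\le1$. We have to verify (A.1)–(A.3) of Appendix A with $\delta=C\varepsilon^{1/2}$.

On $\mathscr H_0$, the operator $1-J^*J$ restricts functions to the $\varepsilon R$-neighbourhoods of the vertices. On the bound states it is exponentially small. Hence (A.1) follows from the one-dimensional Sobolev inequality.

By the same decay, $JJ^*$ is exponentially close to the projection onto $\operatorname{ran}J$. Also $(D_{Y_\varepsilon}-E)\rho_\varepsilon\xi$ is exponentially small. It therefore remains to bound $\operatorname{dist}(\psi,\operatorname{ran}J)$ and to prove (A.3) for $\xi=0$. In the next two proofs, $F$ and $\psi$ have graph norm at most one for the operators in question. Integrals on the graph are taken over the edges shortened by $\varepsilon R$ at each vertex.

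*Proof of Theorem A.* Here $E=0$ and $\|h\|\le\varepsilon$. By (2.3), the function $\hat p(x)=\varepsilon^{-1/2}P\psi(x/\varepsilon)$ is bounded in $H^1$. Its boundary values $\hat\alpha=\varepsilon^{-1/2}\alpha$ are therefore bounded. Since $P\psi+\rho_\varepsilon\xi\in\operatorname{ran}J$, inequality (3.2) gives (A.2).

The expression in (A.3) equals $\langle F,-i\gamma\hat p'\rangle-\langle-i\gamma F',\hat p\rangle$. Integration by parts shows that its modulus is $|\langle\gamma F^\varepsilon,\hat\alpha\rangle|$, where $F^\varepsilon$ collects the values of $F$ at distance $\varepsilon R$ from the vertices. Both $F^\varepsilon$ and $\hat\alpha$ are bounded and lie within $C\varepsilon^{1/2}$ of $\bigoplus_v\mathcal L_v$. For $F^\varepsilon$ this follows from the vertex conditions, and for $\hat\alpha$ from (3.1). Isotropy of the couplings now gives (A.3). ∎

*Proof of Theorem B.* Here $E=\mu$ and $\|h\|\le C\varepsilon^2$. The matrix $\gamma$ interchanges $\ker(B-\mu)$ and $\ker(B+\mu)$. So we can write $P\psi=p-i\gamma q$ with $p,q\in\ker(B-\mu)$, and then
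$$
Ph=-q'-i\gamma(p'-2\mu q).
$$
Put $\hat p(x)=\varepsilon^{-1/2}p(x/\varepsilon)$ and $\hat q(x)=2\mu\varepsilon^{-3/2}q(x/\varepsilon)$. We obtain
$$
\|\hat p\|\le1,\qquad\|\hat q'\|\le C,\qquad\|\hat p'-\hat q\|\le C\varepsilon .
$$
Divide the edges into intervals $I$ of length between $\ell_0/2$ and $\ell_0$. Testing against a bump function bounds a weighted mean of $\hat q$ on $I$ by $C(\|\hat p\|_I+\|\hat p'-\hat q\|_I)$. By Poincaré's inequality, $\hat q$ and hence also $\hat p$ are bounded in $H^1$. Thus $\|q\|\le C\varepsilon$ and $|\alpha|\le C\varepsilon^{1/2}$. Since $p+\rho_\varepsilon\xi\in\operatorname{ran}J$, inequality (3.2) gives (A.2).

Let $p_0-i\gamma q_0\in\mathcal L_v$. Isotropy implies $q_0\perp\mathcal G_v^\mu$. Moreover $\operatorname{dist}(p_0,\mathcal G_v^\mu)\le C|q_0|$, because $q_0=0$ forces $p_0\in\mathcal G_v^\mu$. By (3.1), the boundary values of $\hat q$ therefore lie within $C\varepsilon^{1/2}$ of $\bigoplus_v(\mathcal G_v^\mu)^\perp$, and those of $\hat p$ lie within $C\varepsilon$ of $\bigoplus_v\mathcal G_v^\mu$.

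The expression in (A.3) is
$$
\langle F,-\hat q'\rangle+\langle F'',\hat p\rangle=\langle F',\hat q-\hat p'\rangle+\sum_v\big(\langle F,\hat q\rangle-\langle F',\hat p\rangle\big)\big|_{x=\varepsilon R},
$$
where in the sum the edges are oriented away from $v$. The first term is $O(\varepsilon)$. Replacing $F$ and $F'$ in the sum by their values at $v$ costs $O(\varepsilon^{1/2})$. By the vertex conditions (2.9), what remains is $O(\varepsilon^{1/2})$ as well. ∎

### 3.2 Total positivity of the vertex space

From now on $E=0$. Let $Z$ be plain. In a solution $(u,w)$ for $d_\kappa$, the functions $u$ and $\bar w$ are holomorphic. The antilinear involution $(u,w)\mapsto(\bar w,\bar u)$ preserves tempered solutions and conjugates the vector $a$. So the solution space is the complexification of the space of *real* solutions $(u,\bar u)$.

For a real solution, $u$ is continuous on $\hat Z$ and holomorphic inside, and
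$$
\beta^{1/2}u\in\mathbb R\quad\text{on }\partial\hat Z\tag{3.4}
$$
for each local branch of the root. In a conformal half-disc chart, choose a holomorphic function $\eta$, smooth up to the diameter, with $\operatorname{Im}\eta=\frac12\arg\beta$ there. Then $e^\eta u$ extends by Schwarz reflection. So the boundary zeros of $u\ne0$ are isolated and have finite multiplicity.

The same reflection shows that every holomorphic $u$ which is continuous on $\hat Z$ and satisfies (3.4) is smooth up to the boundary and converges exponentially along the ends. It therefore gives a tempered real solution.

**3.2. Lemma.** *A non-zero real solution has at most $k-1$ zeros on $\Gamma$, counted with multiplicity. In particular, there is no non-zero solution if $k\le0$.*

*Proof.* Let $\nu$ be the number of holes. Let $n_{\rm int}$ and $n_{\rm bd}$ count the interior and the boundary zeros of $u$. Away from the zeros, (3.4) gives $d\arg u=-\frac12d\arg\beta$ along the boundary. Apply the argument principle with small indentations at the boundary zeros. Since $\beta$ has winding number $-1$ around each hole, we get
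$$
2n_{\rm int}+n_{\rm bd}=-\operatorname{wind}_{\partial\hat Z}\beta=k-1+\nu .
$$
After one turn around a hole, the real function $\beta^{1/2}u$ has changed its sign. Each hole therefore carries at least one zero. ∎

*Proof of Theorem C: necessity in (a) and (b), and part (c).* For later use we allow $0\le k\le N$. A bound state vanishes at all $N$ points $\infty_j$. Lemma 3.2, applied to $\kappa$ and to $\bar\kappa$, excludes this.

The lemma also shows that an element of $\mathcal G$ with $k$ vanishing coordinates is zero. Hence $\dim\mathcal G\le k$. In the armchair model, the same argument for $\bar\kappa$ and (2.10) give $\dim\mathcal G^\perp\le N-k$. In the infinite mass model $\mathcal G$ is Lagrangian. So $\dim\mathcal G=k$ in both cases, and all maximal minors $\Delta_I$ of a real basis matrix are non-zero.

Let $k\ge1$, and let $I$ be a set of $k-1$ indices. By Laplace expansion, $\mathcal G$ contains the vector which vanishes on $I$ and has the other coordinates
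$$
a_j=(-1)^{\#\{i\in I:\,i>j\}}\Delta_{I\cup\{j\}} .
$$
By Lemma 3.2, the corresponding real solution has simple zeros at the points $\infty_i$, $i\in I$, and no other zeros on $\Gamma$. So, on the cut circle, $\beta^{1/2}u$ changes sign at exactly these points. It follows that the sign of $\Delta_{I\cup\{j\}}$ does not depend on $j$. Any two $k$-element sets are linked by a chain of single exchanges, so $\mathcal G$ is totally positive. The quadratic condition in (b) is isotropy.

Now suppose that there are no holes and that $k\ge1$. Let $\zeta$ be the conformal map in (c), and cut $\Gamma$ where $\zeta=\infty$. The function $\frac12\arg\beta+(1-k)\arg(\zeta+i)$ is single-valued and smooth on $\Gamma$. Let $\eta$ be a holomorphic function with this imaginary part on $\Gamma$, and put
$$
u_0=(\zeta+i)^{1-k}e^{-\eta}.
$$
Then $\beta^{1/2}u_0>0$ on the cut circle. For each real polynomial $p$ of degree less than $k$, the function $p(\zeta)u_0$ is continuous on $\hat Z$ and satisfies (3.4). This proves (1.1) with $c_j=|u_0(\infty_j)|$.

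In the infinite mass model, isotropy says that $\sum_j(-1)^jc_j^2x_j^r=0$ for $0\le r\le2n-2$. This Vandermonde system has a one-dimensional solution space. Hence $c_j^2$ is proportional to $\prod_{i\ne j}|x_j-x_i|^{-1}$. ∎

We record two special cases. A *bend* is a plain junction without holes with $N=2$ and $k=1$. It multiplies the amplitude by a positive number, which is $1$ in the infinite mass model.

A *crossing* is a plain infinite mass junction without holes with $N=4$. Its transfer matrix is totally positive and preserves $|b_1|^2-|b_2|^2$. So it equals
$$
G(t)=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}\quad\text{for some }t>0 .
$$
Taking $p=x-x_3$ in (1.1) shows that $\tanh^2t=|a_2/a_1|^2$ is the cross-ratio (1.2).

### 3.3 Composite junctions

Let $\lambda$ range over a compact metric space. A family of junctions with common ends is *continuous* if $Z_\lambda=\Phi_\lambda(Z)$ for diffeomorphisms $\Phi_\lambda$ of the plane which are the identity outside a fixed compact set, and if $\Phi_\lambda$, $\kappa_\lambda\circ\Phi_\lambda$ and $W_\lambda\circ\Phi_\lambda$ are continuous in $\lambda$ in the $C^\infty$ topology.

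Consider a finite connected plane graph whose semi-infinite edges lie on distinct rays from the origin. Place at its vertices continuous families of junctions without bound states, which we call *blocks*. The network $Y_\varepsilon(\lambda)$ is then itself a junction. A *state* is an edgewise constant function $F$, with $F_e\in\ker B_e$, which satisfies all the vertex conditions. Its values on the semi-infinite edges are its *outer values*. Let $\mathcal L_0(\lambda)$ be the space of outer values of states.

**3.3. Proposition.** *(a) The coupling of a continuous family without bound states is continuous in $\lambda$.*

*(b) Assume that, for every $\lambda$, a state is determined by its outer values. Then for all small $\varepsilon$ none of the junctions $Y_\varepsilon(\lambda)$ has a bound state. Their couplings $\mathcal L_\varepsilon(\lambda)$ are continuous in $\lambda$ and converge to $\mathcal L_0(\lambda)$ uniformly as $\varepsilon\to0$.*

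*Proof.* Locally in $\lambda$, we can fix the domain and the boundary condition of a continuous family. To do so, pull back by $\Phi_\lambda$ and multiply the $w$-components by suitable smooth functions close to $1$. The resulting first order operators have coefficients which are continuous in $\lambda$ in the supremum norm. So the local $H^1$ estimates of Lemma 2.3 hold uniformly in $\lambda$.

We start with (b). Let $\varepsilon_r\to0$ and $\lambda_r\to\lambda$, and let $\psi_r\ne0$ be tempered solutions on $Y_{\varepsilon_r}(\lambda_r)$. On each ribbon, $P\psi_r$ is a constant $F_{r,e}$. By this fact and by (2.4) with $\rho=\min\{s,1\}$, both $|F_r|$ and $\|P^\perp\psi_r\|$ are bounded by a constant times the norm of $\psi_r$ on the union of the sets $K_{v,1}$. Normalise the latter norm to be one.

By Rellich's theorem, a subsequence converges on each $Z_v$, locally in $L^2$ and locally weakly in $H^1$, to a tempered solution $\phi_v$. These solutions are not all zero, and $F=\lim F_r$ satisfies $F(v)=\alpha(\phi_v)$. So $F$ is a state. It is non-zero because the blocks have no bound states. By assumption, its outer values are non-zero.

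This excludes bound states for small $\varepsilon$. It also shows that every limit of unit vectors in $\mathcal L_{\varepsilon_r}(\lambda_r)$ lies in $\mathcal L_0(\lambda)$. The latter space is isotropic, since the contributions of the inner edges cancel when we sum the current forms over the vertices. Every limit point of the Lagrangian spaces $\mathcal L_{\varepsilon_r}(\lambda_r)$ is Lagrangian and contained in $\mathcal L_0(\lambda)$, hence equal to it. As the sequences were arbitrary, the convergence is uniform.

The same compactness argument for a single junction proves (a). Applying (a) to $Y_\varepsilon(\lambda)$ with $\varepsilon$ fixed completes (b). ∎

To pass from approximate to exact values we use two standard consequences of Brouwer's theorem.

- **(B1)** If a continuous map of a closed Euclidean ball of radius $2r$ moves no point by more than $r$, then its image contains the concentric ball of radius $r$.
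- **(B2)** (Poincaré–Miranda.) A continuous map from a box in $\mathbb R^r$ to $\mathbb R^r$ has a zero if, for each $j$, its $j$-th component has opposite signs on the two faces normal to the $j$-th axis.

### 3.4 Realisation of the totally positive couplings

*Proof of Theorem C: sufficiency in (b).* For $n=1$ take a bend. Let $n\ge2$ and $Q=\operatorname{diag}(1,-1,1,\dots)$. By (2.11), the spaces in (b) correspond to the set
$$
\mathcal T_n=\{T\text{ totally positive}:T^tQT=Q\}.
$$
This is an open subset of a Lie group of dimension $r=n(n-1)/2$.

Let $G_i(t)$ act as $G(t)$ on the coordinates $i,i+1$ and as the identity on the others. Lemma B.1 gives a continuous map $\mathbf t\colon\mathcal T_n\to(0,\infty)^r$ such that
$$
T=G_{i_1}(t_1)\cdots G_{i_r}(t_r),\qquad(t_1,\dots,t_r)=\mathbf t(T).\tag{3.5}
$$
This map is injective, so its image is open by invariance of domain. Fix $T\in\mathcal T_n$, and choose $\delta>0$ such that the image contains the box $\prod_j[t_j-\delta,t_j+\delta]$.

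*The blocks.* Take a crossing whose ends point along the diagonals. By a compactly supported isotopy, push two opposite boundary arcs towards each other until they run parallel, at a small distance, along a fixed length. Their extremal distance then becomes arbitrarily small. So the cross-ratio (1.2) approaches $0$ for one pair of opposite arcs and $1$ for the other pair.

By Proposition 3.3(a), we obtain for each $j$ a continuous family of crossings, indexed by $\lambda_j\in[0,1]$, whose parameter $t$ runs from $t_j-\delta$ to $t_j+\delta$. By passing to a subinterval, we can assume that $t$ stays between these two values.

*The graph.* Draw $n$ polygonal strands from left to right, with slopes $0$ and $\pm1$, and number them from below. For each factor $G_i$ in (3.5), read from right to left, let the strands $i$ and $i+1$ touch in a vertex of degree four. Put the crossings at these vertices and bends at the corners. Let $\kappa=(-1)^{j-1}$ on the lower side of strand $j$, and $\kappa=(-1)^j$ on its upper side.

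On an edge of strand $j$ with inclination $\vartheta$, use the coordinate $\sqrt2(-i)^{j-1}e^{i\vartheta/2}u$ for constant spinors. By (2.1), which also holds for parallel ends, these coordinates agree up to a common factor with the $a_j$ on the right and the $b_j$ on the left. This is true for each block and for the whole configuration. So the states are determined by their left outer values, and their transfer matrix $T_0(\lambda)$ is the product (3.5) formed with the parameters of the crossings.

Continue the outer edges by disjoint polygonal lines which end on the prescribed rays. The new bends do not change the amplitudes. If the prescribed ends require it, replace $\kappa$ by $-\kappa$. This does not change $\mathcal G$, as one sees from $(u,w)\mapsto(u,-w)$.

*Exactness.* Let $T_\varepsilon(\lambda)$ be the transfer matrix of $Y_\varepsilon(\lambda)$. It belongs to $\mathcal T_n$ by Subsection 3.2. By Proposition 3.3, it is continuous in $\lambda\in[0,1]^r$ and tends uniformly to $T_0(\lambda)$. For small $\varepsilon$, statement (B2) therefore applies to $\mathbf t(T_\varepsilon(\lambda))-\mathbf t(T)$. At a zero of this map we have $T_\varepsilon(\lambda)=T$. ∎

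*Proof of Theorem C: sufficiency in (a).* We use the following result [FZ, Thm. 5 and Lemma 6]. For each size there is a plane network, directed from left to right and with sources and sinks numbered from below, such that every totally positive square matrix of that size is its path matrix. The positive edge weights can be chosen to depend continuously on the matrix. Here an entry of the path matrix is the sum, over all paths from a given source to a given sink, of the products of the weights. The network can be drawn with slopes $0,\pm1$ and with vertex degrees at most three.

A totally positive $(N-k)\times k$ matrix $T$ extends to a square one: append rows or columns whose entries increase sufficiently fast. The same appended entries work for all $T'$ in a small ball around $T$. Delete all edges which lie on no path from one of the first $k$ sources to one of the first $N-k$ sinks. We obtain a connected network which represents every such $T'$, with weights continuous in $T'$.

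*The boundary condition.* Let $\Omega$ be a smooth map of degree one from the unit circle to itself, with $\Omega(z)=1$ for $|z+i|\ge\frac12$. Put junctions without holes at the vertices, and set $\beta=\Omega(\tau)$. Then $\beta=1$ on all ribbons, and $\kappa=\beta\bar\tau$ has winding number zero around every hole of the composite junction.

By (2.1), $\arg\beta$ changes by $-2\pi$ along an arc between two ends pointing to the left, and by $0$ along every other arc. Consequently the index is the number of ends pointing to the left, and the $a_j$ on the right and the $b_j$ on the left are the values of $\sqrt2u$. This holds for each block and for the whole configuration. By Subsection 3.2, each block has a transfer matrix with positive entries. It is a single row or column, since the degree is at most three.

*The weights.* Fix $\omega\in C_c^\infty(\mathbb R)$, real and with integral one. Consider a straight strip with $\beta=e^{it\omega(s)}$ on its lower side and $\beta=1$ on its upper side. It has the real solution $u=e^{-\eta}$, where $\eta$ is bounded and holomorphic with $\operatorname{Im}\eta=\frac12\arg\beta$ on the sides. Integrating $\partial_s\operatorname{Re}\eta=\partial_y\operatorname{Im}\eta$ over the strip gives
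$$
u(+\infty)/u(-\infty)=e^{t/2}.
$$
Insert such a block into every edge. This changes no winding number.

Join the outer edges to the prescribed ends by fixed bends, along which $\beta$ passes from $1$ to its prescribed value. These bends contribute fixed positive factors. Those factors, and the entries of the transfer matrices of the vertex blocks, can be absorbed into the weights of the adjacent edges. So we can choose the parameters $t$, continuously in $T'$, such that the states have transfer matrix $T'$.

*Exactness.* The $f$-part of a state is determined by its left outer values. By (2.10), the $g$-values on the right of a block determine those on its left, so the $g$-part is determined by its right outer values. Proposition 3.3 therefore applies. The transfer matrix of $Y_\varepsilon(T')$ is continuous in $T'$ and uniformly close to $T'$. By (B1), it takes the value $T$. ∎

### 3.5 Proof of the remaining results

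*Proof of Theorem D.* Start from a central plain junction with $N$ ends and without holes, and let $\mathcal L_*$ be its coupling. From it, $N$ polygonal leads run outwards. In the armchair model we take $\beta\equiv1$. All blocks without holes and without potential then have $k=1$, constant solutions, and no bound states. Their coupling is that of Kirchhoff: $f$ is continuous, and the outgoing values of $g$ sum to zero.

We insert two kinds of elements into the leads. Each maps the inner values to the outer ones by an element of the group $\mathsf G\cong U(r,r)$ which preserves the current form on $\mathcal A$, where $2r=\dim\mathcal A$. Bends act trivially in the amplitude coordinates, when these are continued along the leads. A last set of fixed bends joins the leads to the prescribed ends. It acts by a fixed bijection on couplings, so we may ignore it.

*Phase shifters.* On a straight part of a lead put $W=\omega(s)(V+A\gamma)$, with real constants $V,A$ and with $\omega$ as above. This potential commutes with $P$. For $(V,A)$ in a given bounded set, choose $\omega$ so flat that $\|W\|<c$. Then (2.4) with $\rho=1$ gives $P^\perp\psi=0$ for every tempered solution on the strip. The remaining ordinary differential equation shows that there are no bound states and that the transfer map is $e^{-i(A+V\gamma)}$.

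In this way we obtain the torus $\mathsf T$ of all unitary matrices which are diagonal in the eigenvectors of $\gamma$ on the individual leads. In the infinite mass model there is one mode on each lead, and $V=0$ suffices. The vector potential $A\omega(s)\,ds$ is closed.

*Couplers.* For $1\le j<N$ we construct a coupler $C_j$ between the leads $j$ and $j+1$. In the infinite mass model let the two leads meet in a fixed crossing. After correction by fixed phase shifters, we have $C_j=G_j(t)$ for some $t>0$.

In the armchair model join the two leads by a rung, which carries a phase shifter with $V=\pi/2$ and $A=0$. Along the rung $(f,g)$ becomes $(-g,f)$. The Kirchhoff conditions at its two ends show that $C_j$ leaves $f$ unchanged and acts by
$$
g_j\mapsto g_j+f_{j+1},\qquad g_{j+1}\mapsto g_{j+1}+f_j .
$$
The values on the rung are determined by $f_j$ and $f_{j+1}$.

In both models, conjugating $C_j$ by the sign change on lead $j$ gives $C_j^{-1}$. So the finite products of phase shifters and couplers form a group $\mathsf G_0$.

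*Generation.* Let $N\ge2$, and let $\mathfrak t$ be the Lie algebra of $\mathsf T$. Let $\mathfrak s$ be the real span of the matrices $UHU^{-1}$ with $U\in\mathsf G_0$ and $H\in\mathfrak t$. It is invariant under $\mathsf G_0$, which contains the one-parameter groups of these matrices. So $\mathfrak s$ is a Lie algebra.

Its complexification contains all diagonal matrices. With any matrix, it therefore contains the matrix units at which that matrix has non-zero entries. Apply this to $C_j\pi_jC_j^{-1}$, where $\pi_j$ is the projection onto lead $j$. In the infinite mass model, the two entries linking the leads $j$ and $j+1$ are $\pm\sinh t\cosh t$. In the armchair model, the two linking blocks are $\pm\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ in the coordinates $(f,g)$. In the eigenbasis $(1,\pm i)$ of $\gamma$, these blocks have no zero entry.

Thus we get all matrix units linking neighbouring leads. With the diagonal matrices they generate $\mathfrak{gl}(2r,\mathbb C)$. Hence $\mathfrak s$ is the Lie algebra of $\mathsf G$.

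Choose a basis $(U_lH_lU_l^{-1})_l$ of $\mathfrak s$, and put
$$
\Pi(t)=\prod_lU_le^{t_lH_l}U_l^{-1}.
$$
This map is realised on a fixed graph in which only the phase shifters vary. It satisfies $\Pi(0)=1$ and is a local diffeomorphism at $0$. Since $\mathsf G$ is connected, every element of $\mathsf G$ is a finite product of values of $\Pi$.

The Lagrangian subspaces are the graphs of the unitary maps between the two eigenspaces of $\gamma$. They form a compact manifold $\Lambda\cong U(r)$, on which $\mathsf G$ acts transitively. If $N=1$, then $\mathsf T$ already acts transitively, and we use it in place of $\mathsf G$.

Consider the maps
$$
\Theta_q(t^{(1)},\dots,t^{(q)})=\Pi(t^{(1)})\cdots\Pi(t^{(q)})\mathcal L_*\in\Lambda .
$$
Every point of $\Lambda$ is a value of some $\Theta_q$ with $t^{(q)}=0$, and there $\Theta_q$ is a submersion. So the open sets over which $\Theta_q$ has local continuous sections increase with $q$ and cover $\Lambda$. By compactness, a single $q$ works for all of $\Lambda$.

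*Exactness.* Choose finitely many closed coordinate balls in $\Lambda$, each carrying a continuous section of $\Theta_q$, such that the concentric balls of half the radius cover $\Lambda$. The images of the sections form a compact parameter set. Choose $\omega$ for this set.

All transfer maps are invertible, so the states are determined by their outer values, and $\mathcal L_0=\Theta_q$. By Proposition 3.3 and (B1), there is one small $\varepsilon$ for which the coupling of $Y_\varepsilon$ takes every value in $\Lambda$, and no bound states occur. The domain $Y_\varepsilon$ and its boundary function do not depend on the parameters. ∎

*Proof of Corollary E.* Take $\beta=1$ on all ribbons. The given vertex conditions are Lagrangian subspaces, and Theorem D realises them by junctions without bound states. For $m=0$ the claim is now Theorem A.

The operator $J$ intertwines the mass terms on the graph and on the network, so these terms cancel in (A.3). They change the graph norms only by factors independent of $\varepsilon$. Hence (A.1)–(A.3) hold for every $m$. ∎

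## Appendix A. Generalised norm resolvent convergence

We use the notion of [P12], in the form given in [EP25, App. A]. Let $H_0$ and $H$ be self-adjoint operators in two Hilbert spaces. They are *$\delta$-quasi-unitarily equivalent* if there is a contraction $J$ from the first space to the second such that
$$
\|F-J^*JF\|\le\delta,\tag{A.1}
$$
$$
\|\psi-JJ^*\psi\|\le\delta,\tag{A.2}
$$
$$
|\langle JF,H\psi\rangle-\langle JH_0F,\psi\rangle|\le\delta\tag{A.3}
$$
for all $F\in\operatorname{dom}H_0$ and $\psi\in\operatorname{dom}H$ of graph norm at most one. Condition (A.3) is equivalent to
$$
\|J(H_0\mp i)^{-1}-(H\mp i)^{-1}J\|\le\delta .
$$
A family $H_\varepsilon$ converges to $H_0$ in *generalised norm resolvent sense with rate $\delta_\varepsilon$* if these conditions hold with $\delta=\delta_\varepsilon\to0$. For the consequences for spectra and spectral projections, see [P12, Ch. 4] and [EP25, App. A].

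## Appendix B. A factorisation of totally positive matrices

Parametrisations of the positive orthogonal Grassmannian by networks of four-valent vertices are known; see [GP]. We give a short proof of the version used above.

A matrix is *totally non-negative* if none of its minors is negative. We need Whitney's reduction lemma ([W]; see also [FJ, Sec. 2.2]). It states the following. Suppose that $T$ is totally non-negative, that $T_{i1}$ and $T_{i+1,1}$ are positive, and that $T_{j1}=0$ for $j>i+1$. Then subtracting $T_{i+1,1}/T_{i1}$ times row $i$ from row $i+1$ gives a totally non-negative matrix.

**B.1. Lemma.** *There is a word $(i_1,\dots,i_r)$ of length $r=n(n-1)/2$, containing each of $1,\dots,n-1$, and a continuous map $\mathbf t\colon\mathcal T_n\to(0,\infty)^r$ such that (3.5) holds.*

*Proof.* We use induction on $n$ for a larger class of matrices. It consists of the totally non-negative $T$ with $T^tQT=Q$ whose upper right corner minors, of all sizes, are non-zero. For $n=1$ it contains only $T=1$.

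The map $T\mapsto T^\sharp=Q(T^t)^{-1}Q$ is a group automorphism, and $T^tQT=Q$ means $T^\sharp=T$. By Jacobi's formula, the minors of $T^\sharp$ are the complementary minors of $T$ divided by $\det T$. So $\sharp$ preserves total non-negativity. The same formula gives $T_{n1}>0$ for $T$ in our class. The whole first column is then positive, for otherwise the $2\times2$ minors would force a row of $T$ to vanish.

We eliminate the first column from below. Suppose that $T=T^\sharp$ is totally non-negative, and that its first column is positive in the rows $1,\dots,i+1$ and zero below. Put $a=T_{i+1,1}/T_{i1}$, and let $\mathsf E_{ij}$ denote the matrix units. By Whitney's lemma, $(1-a\mathsf E_{i+1,i})T$ is totally non-negative. Applying $\sharp$ shows that $(1-a\mathsf E_{i,i+1})T$ is totally non-negative too.

In particular, the rows of $T$ satisfy $T_{i+1}\ge aT_i$ and $T_i\ge aT_{i+1}$ entrywise. If $a\ge1$, these two rows would be equal. Hence $a=\tanh t$ for some $t>0$.

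Now consider $G_i(-t)T$. A minor containing both or neither of the rows $i,i+1$ is the same as for $T$. Any other minor is $\cosh t$ times a minor of one of the two matrices above. So $G_i(-t)T$ is totally non-negative and fixed by $\sharp$. Its first column is positive in the rows $1,\dots,i$ and zero below.

After $n-1$ such steps, the relation $T^tQT=Q$ forces the resulting matrix to have the form $1\oplus T'$. Thus the original matrix is
$$
T=L\,(1\oplus T'),\qquad L=G_{n-1}(t_1)\cdots G_1(t_{n-1}),
$$
where the $t_j>0$ and $T'$ depend continuously on $T$.

Finally, $L_{ij}=0$ for $j>i+1$. By the Cauchy–Binet formula, the upper right minor of $T$ of size $l<n$ is a multiple of the upper right minor of $T'$ of the same size. The latter is therefore non-zero, and the induction hypothesis applies to $T'$. ∎
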